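# Ground states on hyperbolic space via concavity of the minimal energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo, Fetecau and Park proved that free energies with slow diffusion and an attractive interaction have global minimizers on hyperbolic space. We give a short, self-contained proof that uses no rearrangement inequality, no Euclidean Hardy–Littlewood–Sobolev (HLS) inequality and no comparison geometry. The main observation is that the minimal energy is a concave function of the mass when the potential is non-positive. This follows by taking the maximum and the minimum of a density and a translate of it. The proof also gives compactness of all minimizing sequences up to isometries, and works on non-compact homogeneous manifolds.

## 1. The theorem

Let $M$ be a non-compact $n$-dimensional Riemannian manifold on which a connected Lie group $G$ acts smoothly and transitively by isometries. The main example is $M=\mathbb H^n$. In the upper half-space model, $G$ can be taken to be the group of maps $x\mapsto tx+b$ with $t>0$ and $b\in\mathbb R^{n-1}\times\{0\}$.

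Write $d$ for the distance and $|\cdot|$ for the volume. Fix $o\in M$ and put $B_R=B(o,R)$. By homogeneity, $M$ is complete and unbounded, and the volume of a ball is finite and independent of its centre. In particular, there is a constant $A$ with $|B(x,s)|\le As^n$ for all $x\in M$ and $s\le1$.

Let $m>1$, and let $h:(0,\infty)\to\mathbb R$ be non-decreasing with
$$
\lim_{\theta\to0+}\theta^\alpha h(\theta)=0\quad\text{for some }\alpha\text{ with }0<\alpha<n,\ \ \alpha\le n(m-1). \tag{H}
$$
After adding a constant, we may assume that $h_\infty=\lim_{\theta\to\infty}h(\theta)$ is $0$ or $\infty$. For a density $\rho\geq 0$ and a kernel $w$, set
$$
S[\rho]=\frac1{m-1}\int\rho^m,\qquad I_w[\rho]=\frac12\iint w(d(x,y))\rho(x)\rho(y)\,dx\,dy .
$$
The free energy is $E=S+I_h$. For $0<a\le1$ let
$$
D_a=\Big\{\rho\in L^m(M):\rho\ge0,\ \int\rho=a\Big\},\qquad e(a)=\inf_{D_a}E .
$$
We show in Section 2 that $E:D_a\to(-\infty,\infty]$ is well defined.

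**Theorem.** *Assume (H) and one of the following:*

* **(a)** $h_\infty=\infty$;
* **(b)** $h_\infty=0$, $m>2$ *and* $h\not\equiv0$;
* **(c)** $h_\infty=0$ *and* $h(\theta_0)<-\dfrac{2}{(m-1)|B_{\theta_0/2}|^{m-1}}$ *for some* $\theta_0>0$.

*Then $E$ attains its minimum on $D_1$. Moreover, after each term is moved by an isometry, every minimizing sequence has a subsequence that converges in $L^1$ and in $L^m$ to a minimizer.*

This contains both main theorems of Carrillo, Fetecau and Park [3, Theorems 5.1 and 6.1]. They prove existence for $M=\mathbb H^n$, $\alpha<\min(n,n(m-1))$ and $h$ lower semicontinuous. Two points about their formulation need comment.

* In [3], $E$ is extended to probability measures $\mu\notin D_1$ as the infimum of $\liminf E[\rho_k]$ over sequences $\rho_k\in D_1$ converging weakly-$*$ to $\mu$. These values are at least $e(1)$. Hence a minimizer on $D_1$ is a minimizer among all probability measures.
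* The condition $h\not\equiv0$ in (b) is tacit in [3], where it is used in the proof of Proposition 6.1. It cannot be dropped. If $h\equiv0$, then $E>0$ on $D_1$ and $e(1)=0$, while the extension is $+\infty$ off $D_1$ by weak compactness in $L^m$.

### Previous results

On $\mathbb R^n$, Lions [7] reduced compactness of minimizing sequences for decaying kernels to the strict subadditivity inequality
$$
e(1)<e(a)+e(1-a),\qquad 0<a<1. \tag{1}
$$
When $e(1)<0$, he verified (1) by scaling, for $m\le2$ or under a slow-decay condition on the kernel. Bedrossian [1] treated rapidly decaying kernels, including all $m>2$. He states that he could not verify strict subadditivity there, and uses Riesz rearrangement instead. Kaib [5] treated smooth bounded kernels by minimizing on large balls. Carrillo, Delgadino and Patacchini [2] gave further criteria for existence and non-existence.

On $\mathbb H^n$, the only proof I know is that of [3]. It has three parts:

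1. The Euclidean HLS inequality is transferred to the manifold using Rauch's theorem, Jacobian and volume comparison, and a Vitali covering.
2. The Riesz rearrangement inequality on $\mathbb H^n$ reduces the problem to symmetric decreasing densities, for which lower semicontinuity is proved.
3. Loss of mass is excluded by three different arguments: one for $h_\infty=\infty$, one for $h_\infty=0$ with $m\le2$, and a long gluing argument for $h_\infty=0$ with $m>2$.

### What is new

The new step is Lemma 2: *if $h\le0$, then $e$ is concave.* When the energy can be negative, this gives (1) for every $m>1$, with no dilations and no condition on the decay rate of $h$. Rearrangement and gluing are then unnecessary. The HLS part of [3] is replaced by the one-variable integral in Lemma 1. Apart from these lemmas, we use only basic measure theory and standard facts about weak convergence in $L^m$.

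Compared with [3], the same proof yields three further things: strong compactness of arbitrary minimizing sequences, the extension to homogeneous manifolds, and the endpoint $\alpha=n(m-1)$ in (H) when $m<2$.

The use of (1) to exclude splitting is due to Lions [7]. The device of translating a set until it overlaps itself by a prescribed amount, and then taking the union and the intersection, comes from the study of product sets in connected groups; see Kemperman [6], Ruzsa [8] and Tao [9]. I have not seen it applied to these free energies. Lemma 1 is an elementary estimate in the spirit of Hedberg [4], and I claim no novelty for it. No result from these papers is used below.

## 2. The singularity of the potential

**Lemma 1.** *Suppose that $|B(x,s)|\le As^n$ for all $x$ and all $s\le r$. If $0<\alpha<n$, $\rho\ge0$ and $\int\rho\le1$, then*
$$
\iint_{d(x,y)<r}\frac{\rho(x)\rho(y)}{d(x,y)^\alpha}\,dx\,dy\le\frac{2n}{n-\alpha}\,A^{\alpha/n}\int\rho^{1+\alpha/n}.
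$$

*Proof.* By symmetry we may restrict to $\rho(y)\le\rho(x)$, at the cost of a factor $2$. Fix $x$. The integral of $\rho$ over $\{y\in B(x,\min(s,r)):\rho(y)\le\rho(x)\}$ is at most $\min(1,A\rho(x)s^n)$. Since $d^{-\alpha}=\alpha\int_d^\infty s^{-\alpha-1}ds$, Tonelli's theorem gives
$$
\int_{\substack{d(x,y)<r\\ \rho(y)\le\rho(x)}}\frac{\rho(y)\,dy}{d(x,y)^\alpha}
\le\alpha\int_0^\infty\min\big(1,A\rho(x)s^n\big)\frac{ds}{s^{\alpha+1}}
=\frac n{n-\alpha}\big(A\rho(x)\big)^{\alpha/n}.
$$
Multiply by $\rho(x)$ and integrate. ∎

Put $h_L=\max(h,-L)$ for $L\geq0$. Given $\eta>0$, use (H) to choose $r_0\le1$ with $|h(\theta)|\le\eta\theta^{-\alpha}$ on $(0,r_0]$. For $L=|h(r_0)|$, monotonicity of $h$ gives
$$
0\le h_L(\theta)-h(\theta)\le\eta\,\theta^{-\alpha}\mathbf 1_{\theta<1}.
$$
Apply Lemma 1 with $r=1$, and note that $\rho^{1+\alpha/n}\le\rho+\rho^m$. It follows that for every $\varepsilon\in(0,\frac12]$ there is $L=L(\varepsilon)\ge0$ such that
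$$
0\le I_{h_L-h}[\rho]\le\varepsilon\,(a+S[\rho])\qquad(\rho\in D_a,\ 0<a\le1). \tag{2}
$$
Thus $E=S+I_{h_L}-I_{h_L-h}$ is well defined on $D_a$, and
$$
E[\rho]\ \ge\ \tfrac12S[\rho]+I_{h_L}[\rho]-\varepsilon a\ \ge\ \tfrac12S[\rho]-\tfrac12La^2-\varepsilon a. \tag{3}
$$
A constant density on a ball has finite energy, so $e(a)<\infty$. By (3), minimizing sequences are bounded in $L^m$ and $e$ is bounded below on $(0,1]$. Since $\varepsilon$ is arbitrary, (3) also gives
$$
\liminf_{a\to0+}\frac{e(a)}a\ge0. \tag{4}
$$

## 3. Concavity

**Lemma 2.** *Suppose that $h\le0$. Then $e$ is concave on $(0,1]$, and hence continuous on $(0,1)$. If $e$ takes a negative value, then $e(1)<0$ and (1) holds.*

*Proof.* Let $0<b<c\le1$, $a=(b+c)/2$ and $u\in D_a$. Write $\wedge$ and $\vee$ for the pointwise minimum and maximum. The function
$$
\varphi(g)=\int u\wedge(u\circ g),\qquad g\in G,
$$
is continuous and has infimum $0$. Indeed, this is clear when $u$ is continuous with compact support, and replacing $u$ by $\tilde u$ changes $\varphi$ by at most $2\|u-\tilde u\|_1$, uniformly in $g$.

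Since $\varphi(\mathrm{id})=a$ and $G$ is connected, there is $g$ with $\varphi(g)=b$. Put $v=u\circ g$. Then $u\wedge v\in D_b$, and $u\vee v=u+v-u\wedge v\in D_c$. Clearly
$$
S[u\wedge v]+S[u\vee v]=S[u]+S[v].
$$
Write $u=z+p$ and $v=z+q$, where $z=u\wedge v$ and $p,q\ge0$. Then $u\vee v=z+p+q$, and expanding the quadratic form gives
$$
I_h[u\wedge v]+I_h[u\vee v]-I_h[u]-I_h[v]=\iint h(d(x,y))\,p(x)q(y)\,dx\,dy\le0 .
$$
All terms are finite, by (2) and $h\le 0$. Hence $e(b)+e(c)\le E[u]+E[v]=2E[u]$. Taking the infimum over $u$ gives
$$
e(b)+e(c)\le2\,e\Big(\frac{b+c}2\Big).
$$

Midpoint concavity implies concavity because $e$ is bounded below. To see this, let $f$ be $e$ minus its chord on an interval $[b,c]$, so that $f(b)=f(c)=0$. Every point of $[b,c]$ is the midpoint of an endpoint and a point of $[b,c]$. Therefore $\inf f\ge\frac12\inf f$, and so $f\ge0$.

Now $\delta(a)=e(a)-a\,e(1)$ is concave with $\delta(1)=0$. Thus
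$$
\delta(a)\ge\frac{1-a}{1-b}\,\delta(b),\qquad 0<b<a<1. \tag{5}
$$
Letting $b\to0$ and using (4), we get $e(a)\ge a\,e(1)$. So if $e$ takes a negative value, then $e(1)<0$. In that case (4) gives $\delta(b)>0$ for all small $b$, and (5) gives $\delta>0$ on $(0,1)$. The inequality $\delta(a)+\delta(1-a)>0$ is (1). ∎

## 4. Proof of the theorem

In case (b), choose $\theta_0$ with $h(\theta_0)<0$. In both (b) and (c), the constant density of mass $a$ on $B_{\theta_0/2}$ gives
$$
e(a)\le\frac{a^m}{(m-1)|B_{\theta_0/2}|^{m-1}}+\frac{a^2}2h(\theta_0).
$$
The right side is negative for small $a$ in case (b), and for $a=1$ in case (c). By Lemma 2, $e(1)<0$ and (1) holds in these two cases. Hence in all three cases
$$
2e(1)<h_\infty. \tag{6}
$$

Let $(\rho_k)\subset D_1$ be a minimizing sequence. We may assume that its energies are finite, so $C=1+\sup_kS[\rho_k]$ is finite by (3).

**Step 1: centring.** Fix $\varepsilon\in(0,\frac12]$ with $2e(1)+2\varepsilon<h_\infty$, and let $L=L(\varepsilon)$. By (3), $I_{h_L}[\rho_k]\le E[\rho_k]+\varepsilon$. Since $\rho_k$ is a probability density, there is a point $x_k$ with
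$$
\int h_L(d(x_k,y))\,\rho_k(y)\,dy\le2E[\rho_k]+2\varepsilon. \tag{7}
$$
Moving $\rho_k$ by an isometry, we may assume that $x_k=o$. Pass to a subsequence converging weakly in $L^m$ to some $\rho\ge0$, and put
$$
a_R=\int_{B_R}\rho=\lim_{k\to\infty}\int_{B_R}\rho_k,\qquad a=\int\rho=\lim_{R\to\infty}a_R\le1 .
$$
The kernel in (7) is at least $-L$ on $B_R$ and at least $h(R)$ outside it. Therefore
$$
-La_R+h(R)(1-a_R)\le2e(1)+2\varepsilon .
$$
Let $R\to\infty$. If $h_\infty=\infty$, this forces $a=1$. If $h_\infty=0$, it gives $-La\le2e(1)+2\varepsilon<0$, so $a>0$.

**Step 2: $a=1$ also when $h_\infty=0$.** Suppose that $0<a<1$. Let $\varepsilon\in(0,\frac12]$ now be arbitrary, let $L=L(\varepsilon)$, and take $R$ so large that $a_R>0$. With $u_k=\rho_k\mathbf 1_{B_R}$ and $v_k=\rho_k-u_k$, we have
$$
E[\rho_k]=E[u_k]+E[v_k]+\iint h(d(x,y))\,u_k(x)v_k(y)\,dx\,dy .
$$
By (2), replacing $h$ by $h_L$ changes the last integral by at most $C\varepsilon$. For $x\in B_R$, the kernel $h_L(d(x,y))$ is at least $-L$ for all $y$, and at least $h(R)$ for $y\notin B_{2R}$. Hence
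$$
E[\rho_k]\ge e\Big(\int u_k\Big)+e\Big(\int v_k\Big)-L\int_{B_{2R}\setminus B_R}\rho_k-|h(R)|-C\varepsilon .
$$
Let $k\to\infty$. Since $e$ is continuous on $(0,1)$,
$$
e(1)\ge e(a_R)+e(1-a_R)-L(a_{2R}-a_R)-|h(R)|-C\varepsilon .
$$
Letting $R\to\infty$ and then $\varepsilon\to0$ gives $e(1)\ge e(a)+e(1-a)$, contrary to (1). Thus $\rho\in D_1$ in all cases.

**Step 3: $\rho$ is a minimizer.** The functions $\rho_k(x)\rho_k(y)$ converge weakly to $\rho(x)\rho(y)$ in $L^m(M\times M)$. Indeed, they are bounded, and convergence holds against products $f_1(x)f_2(y)$, whose span is dense in the dual space.

Let $\varepsilon\in(0,\frac12]$ and $L=L(\varepsilon)$. The kernel $h_L(d(x,y))+L$ is non-negative, and it is bounded on $B_R\times B_R$. Testing with its restriction to that set and letting $R\to\infty$ gives
$$
I_{h_L+L}[\rho]\le\liminf_k I_{h_L+L}[\rho_k].
$$
All masses equal $1$, so we may subtract $L/2$ from both sides. By (2),
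$$
I_h[\rho]\le I_{h_L}[\rho]\le\liminf_kI_{h_L}[\rho_k]\le\liminf_kI_h[\rho_k]+C\varepsilon .
$$
Thus $I_h[\rho]\le\liminf I_h[\rho_k]$. Also $S[\rho]\le\liminf S[\rho_k]$, by weak lower semicontinuity of the norm. Hence $E[\rho]\le e(1)$, and $\rho$ is a minimizer.

Finally, these two inequalities and $E[\rho_k]\to E[\rho]$ force $S[\rho_k]\to S[\rho]$. Weak convergence together with convergence of norms gives $\rho_k\to\rho$ in $L^m$. Consequently $\limsup_k\|\rho_k-\rho\|_1\le2(1-a_R)$ for every $R$, so $\rho_k\to\rho$ in $L^1$ as well. ∎

## 5. Two remarks

**A single criterion.** Conditions (a)–(c) served only to establish (6), which by Lemma 2 implies (1) when $h_\infty=0$. So under (H), the conclusions of the theorem hold whenever some $\rho\in D_1$ satisfies $E[\rho]<h_\infty/2$.

**The HLS-type inequality of [3].** Lemma 1 does not use homogeneity. On any complete $n$-manifold with Ricci curvature at least $-(n-1)c$, where $c>0$, Bishop's volume bound gives its hypothesis with
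$$
A=\omega_n\Big(\frac{\sinh(\sqrt c\,r)}{\sqrt c\,r}\Big)^{n-1}.
$$
Here $\omega_n$ is the volume of the Euclidean unit ball. Let $0<\lambda<n$ and $m\ge1+\lambda/n$, and let $\rho$ be a probability density. Lemma 1 and Jensen's inequality for the measure $\rho\,dx$ give
$$
\iint\frac{\rho(x)\rho(y)}{d(x,y)^\lambda}\,dx\,dy\le r^{-\lambda}+\frac{2n}{n-\lambda}A^{\lambda/n}\Big(\int\rho^m\Big)^{\frac{\lambda}{n(m-1)}} .
$$
This is the inequality of [3, Theorem 3.2], with a different explicit constant and without the Cartan–Hadamard assumption.

## References

1. J. Bedrossian, *Global minimizers for free energies of subcritical aggregation equations with degenerate diffusion*, Appl. Math. Lett. 24 (2011); arXiv:1009.5370.
2. J. A. Carrillo, M. G. Delgadino and F. S. Patacchini, *Existence of ground states for aggregation-diffusion equations*, Anal. Appl. 17 (2019); arXiv:1803.01915.
3. J. A. Carrillo, R. C. Fetecau and H. Park, *Existence of ground states for free energies on the hyperbolic space*, arXiv:2409.06022 (2024).
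4. L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.
5. G. Kaib, *Stationary states of an aggregation equation with degenerate diffusion and bounded attractive potential*, SIAM J. Math. Anal. 49 (2017); arXiv:1604.07298.
6. J. H. B. Kemperman, *On products of sets in a locally compact group*, Fund. Math. 56 (1964), 51–68.
7. P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The locally compact case, part 1*, Ann. Inst. H. Poincaré Anal. Non Linéaire 1 (1984), 109–145.
8. I. Z. Ruzsa, *A concavity property for the measure of product sets in groups*, Fund. Math. 140 (1992), 247–254.
9. T. Tao, *An inverse theorem for an inequality of Kneser*, Proc. Steklov Inst. Math. 303 (2018); arXiv:1711.04337.
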